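\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\seq}{\vartriangleright}
\newcommand{\STH}{\mathcal{ST}^{H}}
\newcommand{\MQST}{\mathcal{MQST}}
\newcommand{\Ip}{\ensuremath{(\mathrm{I}_{p})}}
\newcommand{\Ep}{\ensuremath{(\mathrm{E}_{p})}}
\newcommand{\Ie}{\ensuremath{(\mathrm{I}_{e})}}
\newcommand{\Ee}{\ensuremath{(\mathrm{E}_{e})}}
\newcommand{\Iu}{\ensuremath{(\mathrm{I}_{u})}}
\newcommand{\Eu}{\ensuremath{(\mathrm{E}_{u})}}
\DeclareMathOperator{\Hen}{Hen}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Short completeness proofs for first-order $\mathrm{ST}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paoli and P\v{r}enosil have given two sequent calculi that are strongly complete for local metainferential validity in first-order Strict-Tolerant Logic ($\mathrm{ST}$). One uses Henkin constants, and the other discharges sequent-assumptions. We derive both completeness theorems from a single elementary countermodel lemma, with no use of prime theories. For the second calculus the argument produces normal derivations, so the normal form theorem needs no further work, and interpolation follows by a short induction.
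\end{abstract}

\maketitle

\section{Introduction}

Strict-Tolerant Logic ($\mathrm{ST}$) \cite{CERR,Ripley} is an approach to vagueness and truth that keeps every classically valid sequent and gives up Cut. Its departure from classical logic shows only in inferences from sequents to sequents. A calculus captures these inferences if it is sound and \emph{strongly complete}, that is, if a sequent $S$ is derivable from a set of sequents $X$ exactly when every three-valued model that satisfies $X$ satisfies $S$.

In the propositional case it suffices to add the inverses of the logical rules to the classical calculus without Cut \cite{Pynko,DP}. Two of the quantifier rules, however, have no sound inverse. Paoli and P\v{r}enosil \cite{PP} found two ways around this obstacle. Their calculus $\STH$ makes the quantifier rules invertible by means of Henkin constants. Their calculus $\MQST$ has elimination rules that discharge sequents. They prove that both are strongly complete \cite[Thms.~17 and~35]{PP}, and that $\MQST$ has normal forms and interpolation \cite[Thms.~38 and~43]{PP}.

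Theirs are the only proofs of these results known to us. Both completeness proofs extend $X$ to a prime theory, which requires a proof-by-cases lemma for each calculus. For $\STH$ the extension is obtained from the algebraic lattice of theories. For $\MQST$ it is built by transfinite recursion, after enlarging the set of variables to a regular cardinality. Normalisation is a separate double induction, and interpolation rests on an analysis of tracks in normal derivations.

In this paper we extend the \emph{conclusion} $S$ to a set $F$ of formulas to be refuted, and we ask little more of the assumptions than closure under eliminations. There is then no need to choose which formula makes an assumption true. If the model defined by $F$ refuted an assumption, eliminations would lead to a refuted atomic one, and $F$ would include it. This observation replaces the apparatus of prime theories. The set $F$ is obtained by one application of Zorn's lemma for $\STH$, and by an ordinary sequence of finite steps for $\MQST$.

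The tools have a long history. Signed formulas, uniform notation and Hintikka's saturated sets are taken from Smullyan \cite{Smullyan}. Three-valued countermodels for calculi without Cut go back to Sch\"utte \cite{Schutte} and Girard \cite{Girard}, and Lahav and Avron \cite{LA} use maximal underivable sequents for propositional calculi with assumptions. Finding normal derivations by a search that applies eliminations to the assumptions and introductions to the goal is the intercalation method of Sieg and Byrnes \cite{SB}. The resulting derivations are first-order relatives of P\v{r}enosil's analytic--synthetic proofs \cite{Prenosil}, and our interpolation argument is Maehara's (see \cite{Takeuti}). Our contribution is to combine these tools into a short proof of the theorems of \cite{PP}. No result of the cited works is assumed.

We prove the countermodel lemma in \S\,\ref{sec:models}, and apply it to $\STH$ in \S\,\ref{sec:sth} and to $\MQST$ in \S\,\ref{sec:mqst}. Normalisation and interpolation follow in \S\,\ref{sec:normal}. Two conventions, on bound variables and on Weakening, are reconciled with the wording of \cite{PP} in \S\,\ref{sec:conventions}.

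\section{Strict-Tolerant Logic: Its Models and Countermodels}\label{sec:models}

Fix a signature $\mathcal{L}$ of relation and function symbols, of any cardinality, and an infinite set of variables. A \emph{model} interprets the function symbols and the variables in a non-empty domain, and the relation symbols by maps into $\{0,\frac12,1\}$. The value of $\neg\varphi$ is $1$ minus that of $\varphi$. The values of $\wedge$ and $\forall$ are given by minima, and those of $\vee$ and $\exists$ by maxima.

We write a sequent $\Gamma\seq\Delta$ as a finite multiset of \emph{signed formulas}: $\varphi^{\ell}$ for $\varphi$ in $\Gamma$, and $\varphi^{r}$ for $\varphi$ in $\Delta$. The letter $a$ ranges over signed formulas and $A,C,G,R,S$ over sequents. A comma denotes multiset union. The notation $A\subseteq F$ means that each member of $A$ belongs to $F$, regardless of multiplicities.

A model \emph{refutes} $\varphi^{\ell}$ if $\varphi$ has value $1$, and refutes $\varphi^{r}$ if $\varphi$ has value $0$. It refutes a sequent if it refutes all its members. It \emph{satisfies} whatever it does not refute. We write $X\models S$ if every model that satisfies all members of $X$ satisfies $S$. This is local metainferential $\mathrm{ST}$-validity.

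If $a$ is $Qx\,\varphi$ with some sign, let $a(t)$ be $\varphi[x\mapsto t]$ with the same sign. When the term $t$ is not substitutable, we first pass to a fixed alphabetic variant of $a$ for which it is. Each non-atomic signed formula has a type and some sequents as its \emph{components}:
\[
\begin{array}{lll}
\text{type} & a & \text{components of } a\\ \hline
\text{propositional} & (\neg\varphi)^{\ell} & \{\varphi^{r}\}\\
 & (\neg\varphi)^{r} & \{\varphi^{\ell}\}\\
 & (\varphi\wedge\psi)^{\ell} & \{\varphi^{\ell},\psi^{\ell}\}\\
 & (\varphi\vee\psi)^{r} & \{\varphi^{r},\psi^{r}\}\\
 & (\varphi\wedge\psi)^{r} & \{\varphi^{r}\}\text{ and }\{\psi^{r}\}\\
 & (\varphi\vee\psi)^{\ell} & \{\varphi^{\ell}\}\text{ and }\{\psi^{\ell}\}\\
\text{universal} & (\forall x\,\varphi)^{r},\ (\exists x\,\varphi)^{\ell} & \{a(t)\}\text{ for each term } t\\
\text{existential} & (\exists x\,\varphi)^{r},\ (\forall x\,\varphi)^{\ell} & \{a(t)\}\text{ for each term } t
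\end{array}
\]
Every component of $a$ has fewer logical symbols than $a$.

A \emph{term model} is a model whose domain is the set of terms, each denoting itself. The evaluation clauses give the following fact about term models.
\begin{itemize}
\item[$(\ast)$] An existential $a$ is refuted iff all its components are refuted. A propositional or universal $a$ is refuted iff some component is refuted.
\end{itemize}

\begin{definition}
Let $Y$ be a set of sequents and $F$ a set of signed formulas. The pair $\langle Y,F\rangle$ is \emph{saturated} if:
\begin{itemize}
\item[(S0)] there is no atomic $p$ with $p^{\ell},p^{r}\in F$, and no $A\in Y$ with $A\subseteq F$;
\item[(S1)] if $a\in F$ is non-atomic, then $C\subseteq F$ for every component $C$ of $a$ when $a$ is existential, and for some component otherwise;
\item[(S2)] if $(R,a)\in Y$ and $a$ is non-atomic, then $(R,C)\in Y$ for some component $C$ of $a$ when $a$ is existential, and for every component otherwise.
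\end{itemize}
\end{definition}

\begin{lemma}\label{lem:model}
If $\langle Y,F\rangle$ is saturated, then some model refutes every member of $F$ and satisfies every member of $Y$.
\end{lemma}

\begin{proof}
Take the term model in which an atomic formula $p$ has value $1$ if $p^{\ell}\in F$, value $0$ if $p^{r}\in F$, and value $\frac12$ otherwise. It is well defined by (S0), and it refutes an atomic signed formula iff that signed formula is in $F$. By (S1), $(\ast)$ and induction on the number of logical symbols, it refutes every member of $F$.

Suppose that it refutes some $A\in Y$, and choose $A$ with the fewest logical symbols. If $A=(R,a)$ with $a$ non-atomic, then (S2) and $(\ast)$ give a refuted $(R,C)\in Y$ with fewer logical symbols. So all members of $A$ are atomic. Hence $A\subseteq F$, contrary to (S0).
\end{proof}

The two calculi share Weakening and the propositional rules. In the latter, $a$ is propositional and $C_1,\dots,C_n$ are its components:
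\[
\frac{R}{R,a}\ (\mathrm{W})\qquad\qquad
\frac{R,C_1\quad\cdots\quad R,C_n}{R,a}\ \Ip\qquad\qquad
\frac{R,a}{R,C_i}\ \Ep
\]

\section{The Calculus $\STH$}\label{sec:sth}

\subsection{Presentation of the calculus}

The signature $\Hen\mathcal{L}$ is obtained from $\mathcal{L}$ by adding a constant for each quantified formula and iterating $\omega$ times. These constants are unanalysed symbols, even when the formula has free variables. For a quantified signed formula $a$, let $w_a$ be the constant of its underlying formula.

A \emph{Henkin model} is a model for $\Hen\mathcal{L}$ in which each quantified formula has the same value as its instance at its own constant. Equivalently, for every quantified $a$, it refutes $a$ iff it refutes $a(w_a)$. Every model for $\mathcal{L}$ expands to a Henkin model: minima and maxima are attained, so the constants can be interpreted level by level. We write $\models_{H}$ for consequence over Henkin models.

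The calculus $\STH$ operates on sequents of $\Hen\mathcal{L}$ and ignores multiplicities. It has the axioms $\{\varphi^{\ell},\varphi^{r}\}$, the rules (W), \Ip, \Ep, and the rules
\[
\frac{R,a(w_a)}{R,a}\ (\mathrm{H}{\downarrow})\qquad
\frac{R,a}{R,a(w_a)}\ (\mathrm{H}{\uparrow})\qquad
\frac{R,a(t)}{R,a(w_a)}\ (\mathrm{WI})\qquad
\frac{R,a(w_a)}{R,a(t)}\ (\mathrm{WE})
\]
Here $a$ is any quantified signed formula in the first two rules, existential in (WI), and universal in (WE).

\subsection{Soundness and completeness}

\begin{theorem}\label{thm:sth}
Let $X\cup\{S\}$ be any set of sequents of $\Hen\mathcal{L}$. Then $X\vdash_{\STH}S$ iff $X\models_{H}S$.
\end{theorem}

\begin{proof}
In a Henkin model the axioms are satisfied and each rule preserves satisfaction. This gives soundness.

Conversely, let $Y$ be the set of sequents derivable from $X$, and suppose that $S\notin Y$. Call a set $F$ of signed formulas \emph{safe} if there is no $A\in Y$ with $A\subseteq F$. The members of $S$ form a safe set, by (W). Since sequents are finite, Zorn's lemma extends this set to a maximal safe set $F$. For every sequent $C$,
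\begin{equation}\tag{$\dagger$}
C\not\subseteq F\quad\text{iff}\quad (R,C)\in Y\text{ for some }R\subseteq F.
\end{equation}
From right to left this is safety. From left to right, maximality gives some $A\in Y$ with $A\subseteq F\cup C$, and we weaken $A$.

The pair $\langle Y,F\rangle$ is saturated. Condition (S0) follows from safety and the axioms. Condition (S2) follows from \Ep, $(\mathrm{H}{\uparrow})$ and (WE). Suppose that (S1) fails for $a\in F$. By $(\dagger)$ and (W), there is a single $R\subseteq F$ such that $(R,C)\in Y$ for every component $C$ if $a$ is propositional, for $C=\{a(w_a)\}$ if $a$ is universal, and for some component $C$ if $a$ is existential. The rules \Ip, (WI) and $(\mathrm{H}{\downarrow})$ then give $(R,a)\in Y$, contrary to safety.

The model given by Lemma~\ref{lem:model} thus satisfies $X$ and refutes $S$. It satisfies every $a\notin F$, because by $(\dagger)$ it satisfies some $(R,a)$ with $R$ refuted. So it refutes exactly the members of $F$. Finally, $(\dagger)$, $(\mathrm{H}{\downarrow})$ and $(\mathrm{H}{\uparrow})$ show that $a\in F$ iff $a(w_a)\in F$ for quantified $a$. It is therefore a Henkin model.
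\end{proof}

\begin{corollary}\label{cor:compact}
If $X\models S$, then $X_0\models S$ for some finite $X_0\subseteq X$.
\end{corollary}

\begin{proof}
On $\mathcal{L}$-sequents $\models$ and $\models_H$ agree, since every model has a Henkin expansion. Now apply Theorem~\ref{thm:sth} and the finiteness of derivations.
\end{proof}

\section{The Calculus $\MQST$}\label{sec:mqst}

\subsection{Presentation of the calculus}

We return to the signature $\mathcal{L}$. The calculus $\MQST$ has the axioms $(R,\varphi^{\ell},\varphi^{r})$, called \emph{atomic} when $\varphi$ is atomic. Its rules are Contraction (from $R,a,a$ infer $R,a$), (W), \Ip, \Ep, and the following:
\[
\begin{array}{lcc}
a\text{ universal:} &
\dfrac{R,a(y)}{R,a}\ \Iu &
\dfrac{R,a}{R,a(t)}\ \Eu\\[4ex]
a\text{ existential:} &
\dfrac{R,a(t)}{R,a}\ \Ie &
\dfrac{R,a\qquad\begin{array}[b]{c}[R,a(y)]\\ \vdots\\ G\end{array}}{G}\ \Ee
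\end{array}
\]
In \Iu\ the eigenvariable $y$ is not free in $R,a$ or in any open assumption. The \emph{sidetrack rule} \Ee\ discharges assumptions $R,a(y)$. Its eigenvariable $y$ is not free in $R,a$, in $G$, or in any other open assumption above the minor premise $G$. We call \Ep\ and \Eu\ the \emph{plain} eliminations. Their premises, and the premise $R,a$ of \Ee, are \emph{major} premises.

\begin{definition}
A derivation is \emph{direct} if its axioms are atomic, each sidetrack inference discharges an assumption, and each major premise is obtained from an assumption (open or discharged) by zero or more plain eliminations.
\end{definition}

\subsection{Soundness and completeness}

The following relation describes a search for a direct derivation.

\begin{definition}\label{def:search}
Let $Y$ range over finite sets of sequents, and call a variable \emph{fresh} if it occurs in neither $Y$ nor $G$. The relation $\Rightarrow$ is the least one such that $Y\Rightarrow G$ in each of these cases:
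\begin{itemize}
\item[(0)] $p^{\ell},p^{r}\in G$ for some atomic $p$, or $A\subseteq G$ for some $A\in Y$;
\item[(1)] $a\in G$, and $Y\Rightarrow G,C$ for every component $C$ if $a$ is propositional, for some component $C$ if $a$ is existential, or for some $C=\{a(y)\}$ with $y$ fresh if $a$ is universal;
\item[(2)] $(R,a)\in Y$, and $Y\cup\{(R,C)\}\Rightarrow G$ for some component $C$ of $a$, where $C=\{a(y)\}$ with $y$ fresh if $a$ is existential.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:direct}
If $Y\Rightarrow G$, then $G$ has a direct derivation from $Y$ in which no eigenvariable is free in $Y$.
\end{lemma}

\begin{proof}
We use induction on Definition~\ref{def:search}. In case (0), either $G$ is an atomic axiom, or we weaken $A$ to $A,G$ and contract to $G$. In case (1), an introduction gives $G,a$, which contracts to $G$.

In case (2), take the derivation of $G$ from $Y\cup\{(R,C)\}$. If $R,C$ is not an open assumption of it, we are done. Otherwise, if $a$ is not existential, infer each open occurrence of $R,C$ from $R,a$ by a plain elimination. The eigenvariable conditions still hold, because $(R,a)\in Y$. If $a$ is existential, discharge all these occurrences by \Ee, with the assumption $R,a$ as major premise. Each construction preserves directness, and each new eigenvariable is fresh.
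\end{proof}

\begin{lemma}\label{lem:search}
If $X$ is finite and $X\models S$, then $X\Rightarrow S$.
\end{lemma}

\begin{proof}
Suppose that $X\not\Rightarrow S$. We work in a countable sublanguage that contains $X$, $S$ and infinitely many variables, and is closed under components. A countermodel for this sublanguage expands to one for $\mathcal{L}$. List all triples $\langle R,a,C\rangle$, where $C$ is a component of $a$, so that each appears infinitely often.

Starting from $\langle X,S\rangle$, we enlarge a pair $\langle Y,G\rangle$ while keeping $Y\not\Rightarrow G$. At the triple $\langle R,a,C\rangle$ we take two steps.
\begin{itemize}
\item If $a\in G$, append to $G$ a component of $a$ that keeps $Y\not\Rightarrow G$. By (1) there is such a component. If $a$ is existential, then by (1) any component will do, and we choose $C$.
\item If $(R,a)\in Y$, add $(R,C)$ to $Y$, using $\{a(y)\}$ with $y$ fresh in place of $C$ if $a$ is existential. By (2) we still have $Y\not\Rightarrow G$.
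\end{itemize}
Let $Y^{*}$ be the union of the sets $Y$, and let $F$ consist of all members of the sequents $G$. A failure of (S0) would appear at a finite stage, contrary to (0). Since every triple recurs, the first step ensures (S1) and the second ensures (S2). So $\langle Y^{*},F\rangle$ is saturated, and $X\not\models S$ by Lemma~\ref{lem:model}.
\end{proof}

\begin{theorem}\label{thm:mqst}
For any set $X\cup\{S\}$ of sequents, the following are equivalent:
\begin{enumerate}
\item[(i)] $X\models S$;
\item[(ii)] $S$ has a direct derivation from $X$;
\item[(iii)] $X\vdash_{\MQST}S$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) implies (ii) by Corollary~\ref{cor:compact} and Lemmas~\ref{lem:search} and~\ref{lem:direct}. (ii) implies (iii) trivially.

(iii) implies (i) by induction on derivations. All rules other than \Iu\ and \Ee\ preserve satisfaction in each model. For these two, note that if $y$ is not free in $R,a$, then a model satisfies $R,a$ iff it satisfies $R,a(y)$ for all values of $y$ (when $a$ is universal) or for some value of $y$ (when $a$ is existential). By the eigenvariable conditions, changing the value of $y$ affects neither the conclusion nor the other open assumptions involved.
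\end{proof}

\subsection{Renaming and Weakening}\label{sec:conventions}

In \cite{PP} the quantifier rules are restricted to substitutable terms, whereas our $a(t)$ may involve a renaming. This makes no difference to Theorem~\ref{thm:sth} or to the equivalence of (i) and (iii) above.

\begin{lemma}\label{lem:rename}
In either calculus, restricting the rules to substitutable terms does not change derivability.
\end{lemma}

\begin{proof}
An unrestricted inference for $a$ amounts to restricted inferences for an alphabetic variant $a'$, together with a passage between $R,a$ and $R,a'$. It therefore suffices to turn any derivation of $R,a$ into one of $R,a'$ with the same open assumptions, using restricted rules. We do so by induction on the number of logical symbols in $a$. For atomic $a$ there is nothing to prove. For propositional $a$, apply \Ep, then the inductive hypothesis to the members of each component, and then \Ip.

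For quantified $a$, pass from $R,a$ to $R,a(u)$, by the inductive hypothesis to $R,a'(u)$, and then to $R,a'$. In $\STH$, take $u=w_{a'}$ if $a$ is universal and $u=w_a$ if $a$ is existential. In $\MQST$, take a new variable for $u$; if $a$ is existential, then $R,a(u)$ is assumed, and is discharged by \Ee\ at the end.
\end{proof}

For normal forms some renaming must be allowed, as it must for Cut elimination (cf.\ \cite{Kleene}). Without it, introductions cannot prove the valid sequent $\forall x\forall y\,(P(y)\wedge Q(x))\seq Q(y)$.

The second convention concerns (W). This rule is not primitive in the presentation of $\MQST$ in \cite{PP}. It is stated there to preserve derivability from assumptions, and is applied to assumptions on the way to completeness \cite[Lemmas~28 and~31]{PP}. We have made it primitive because completeness fails if assumptions cannot be weakened at all.

Indeed, for distinct propositional letters $p$ and $q$, the sequent ${}\seq p,q$ cannot be derived from ${}\seq p$ without (W). Erasing quantifiers and terms would turn such a derivation into a propositional one. Call the atomic sequents to which \Ep\ reduces a sequent its \emph{clauses}. The property that every clause containing $q$ is an axiom holds of ${}\seq p$ and of all axioms. It is preserved by \Ip, \Ep\ and Contraction, but it fails for ${}\seq p,q$.

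On the other hand, it is enough to weaken the members of $X$, leaving the list of rules as in \cite{PP}. For a non-empty sequent $G=(\Gamma\seq\Delta)$, let $\tau(G)$ be the disjunction of the negated members of $\Gamma$ and the members of $\Delta$.

\begin{lemma}\label{lem:weak}
If $X\models S$, then $S$ has a direct derivation without \textup{(W)} from weakenings of members of $X$.
\end{lemma}

\begin{proof}
If $S$ is empty, then $S\in X$, since the model in which all formulas have value $\frac12$ satisfies every other sequent. Otherwise, fix a proof that $X_0\Rightarrow S$ for some finite $X_0\subseteq X$. Let $\theta$ be the conjunction of the universal closures of $\tau(G)$, for the finitely many $G$ to which this proof applies clause (0). These $G$ contain $S$, so they are non-empty.

Repeat the proof of Lemma~\ref{lem:direct}, using $A,\theta^{r}$ as the assumption in place of each $A\in Y$. In case (0), plain eliminations now lead from $A,\theta^{r}$ to $A,G$, so (W) is not needed. The other cases are unaffected, as $\theta$ has no free variables.
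\end{proof}

The proof of Lemma~\ref{lem:rename} does not use (W), so the two restrictions may be imposed together without losing completeness.

\section{Normalisation and Interpolation for $\MQST$}\label{sec:normal}

Following \cite{PP}, a \emph{segment} is a maximal path in a derivation that runs downwards through premises of contractions and minor premises of sidetrack inferences. We also let it run through weakenings, which only strengthens the next theorem. A \emph{cut segment} starts at an axiom or at the conclusion of an introduction, and ends at a major premise. A derivation is \emph{normal} if it has no cut segment, its axioms are atomic, and each sidetrack inference discharges an assumption.

\begin{theorem}
If $X\vdash_{\MQST}S$, then $S$ has a normal derivation from $X$.
\end{theorem}

\begin{proof}
Take a direct derivation, by Theorem~\ref{thm:mqst}. A segment ending at a major premise consists of that premise alone, which is an assumption or the conclusion of a plain elimination. So it is not a cut segment.
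\end{proof}

\begin{theorem}
If $X_1\cup X_2\vdash_{\MQST}S$, then there is a finite set $J$ of sequents such that every member of $J$ is derivable from $X_1$, the sequent $S$ is derivable from $J\cup X_2$, and every relation symbol and free variable of $J$ is common to $X_1$ and $X_2\cup\{S\}$.
\end{theorem}

\begin{proof}
We may assume that $X_1$ and $X_2$ are finite. By Theorem~\ref{thm:mqst} we may argue with $\models$, and by Lemma~\ref{lem:search} we have $X_1\cup X_2\Rightarrow S$. We show by induction on $Y\Rightarrow G$ that for each division $Y=Y_1\cup Y_2$ there is an interpolant $J$ between $Y_1$ and $Y_2\cup\{G\}$.

At each step it suffices to secure $Y_1\models J$, $J\cup Y_2\models G$ and the condition on relation symbols, because unwanted variables can then be removed. If $J$ is empty it has none, and if it contains the empty sequent we keep only that sequent. Otherwise replace $J$ by the equivalent sequent ${}\seq\varphi$, where $\varphi=\bigwedge_{A\in J}\tau(A)$. Quantify $\varphi$ universally over its free variables that are not free in $Y_1$, and then existentially over the remaining ones that are not free in $Y_2\cup\{G\}$. Both entailments survive.

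In case (0), take $J=\{A\}$ if $A\subseteq G$ for some $A\in Y_1$, and $J=\emptyset$ otherwise. In case (1), take the union of the interpolants for the premises. In case (2), add $(R,C)$ to a part $Y_i$ that contains $(R,a)$, and take the interpolant for the premise.

Components contain no new relation symbols, so the condition on these is inherited. A fresh variable occurs on at most one side of the divided premise, so by the inductive hypothesis it is not free in $J$. Hence the required entailments follow from those for the premises by the soundness of the introduction (with Contraction) in case (1), and of the elimination in case (2).
\end{proof}

\section{Conclusions and Open Problems}

Both completeness theorems reduce to Lemma~\ref{lem:model}. The two proofs differ only in how they reach a saturated pair, and for $\MQST$ the same construction accounts for normal forms and interpolation. Two questions lie beyond this method as it stands.
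\begin{itemize}
\item Our proof of the normal form theorem is semantic. Unlike the syntactic approach of \cite{PP}, it supplies no reduction steps. How much larger than a given derivation must a direct one be?
\item If even the assumptions cannot be weakened, $\MQST$ defines a strictly smaller relation than $\models$, to which our arguments do not apply. Does that relation have a natural semantics?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{CERR} P.~Cobreros, P.~Egr\'e, D.~Ripley and R.~van Rooij, Tolerant, classical, strict, \emph{Journal of Philosophical Logic} 41 (2012), 347--385.

\bibitem{DP} B.~Dicher and F.~Paoli, ST, LP and tolerant metainferences, in C.~Ba\c{s}kent and T.~M.~Ferguson (eds.), \emph{Graham Priest on Dialetheism and Paraconsistency}, Springer, 2019, 383--407.

\bibitem{Girard} J.-Y.~Girard, \emph{Proof Theory and Logical Complexity}, Bibliopolis, 1987.

\bibitem{Kleene} S.~C.~Kleene, \emph{Introduction to Metamathematics}, North-Holland, 1952.

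\bibitem{LA} O.~Lahav and A.~Avron, A unified semantic framework for fully structural propositional sequent systems, \emph{ACM Transactions on Computational Logic} 14(4) (2013).

\bibitem{PP} F.~Paoli and A.~P\v{r}enosil, Sequent calculi for first-order ST, arXiv:2602.23568, 2026.

\bibitem{Prenosil} A.~P\v{r}enosil, Cut elimination, identity elimination, and interpolation in super-Belnap logics, \emph{Studia Logica} 105 (2017), 1255--1289.

\bibitem{Pynko} A.~P.~Pynko, Gentzen's cut-free calculus versus the logic of paradox, \emph{Bulletin of the Section of Logic} 39 (2010), 35--42.

\bibitem{Ripley} D.~Ripley, Paradoxes and failures of cut, \emph{Australasian Journal of Philosophy} 91 (2013), 139--164.

\bibitem{Schutte} K.~Sch\"utte, Syntactical and semantical properties of simple type theory, \emph{Journal of Symbolic Logic} 25 (1960), 305--326.

\bibitem{SB} W.~Sieg and J.~Byrnes, Normal natural deduction proofs (in classical logic), \emph{Studia Logica} 60 (1998), 67--106.

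\bibitem{Smullyan} R.~M.~Smullyan, \emph{First-Order Logic}, Springer, 1968.

\bibitem{Takeuti} G.~Takeuti, \emph{Proof Theory}, 2nd ed., North-Holland, 1987.

\end{thebibliography}

\end{document}
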